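\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\eps{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\er}{\mathsf{e}}
\newcommand{\CSh}{C_{\mathrm{Shannon}}}
\newcommand{\CSt}{C_{\mathrm{S}}}
\newcommand{\CM}[1]{C_{\mathrm{Markov}}^{(#1)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{On Channels with Deletions and States:\\ A Short Proof of the Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Tan proved that, for a deletion channel followed by an indecomposable finite-state channel, the operational, Shannon and stationary capacities agree and are the limit of the Markov capacities. We give a short proof of this theorem. By rejection sampling, we show that the receiver can write down a small list that always contains the output of a fixed discrete memoryless channel. The coding theorem and the existence of all the limits follow from this fact. One explicit input process, which is both ergodic and Markov, then settles the stationary and Markov capacities together.
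\end{abstract}

\section{Introduction}
A receiver that loses symbols no longer knows which part of its output belongs to which part of the input, so the usual coding theorems do not apply. In~\cite{dobrushin}, Dobrushin proved a coding theorem for memoryless synchronization errors. In~\cite{km}, Kanoria and Montanari gave a short argument that stationary ergodic inputs suffice for the deletion channel, and in~\cite{tpfv}, Tal, Pfister, Fazeli and Vardy showed that regular hidden-Markov inputs also suffice. For finite-state channels (FSCs) without deletions, the coding theorem is in Gallager's book~\cite{gallager}, and the sufficiency of Markov inputs was studied by Chen and Siegel in~\cite{chensiegel}.

In~\cite{litan}, Li and Tan treated deletions and states together. They placed an indecomposable FSC after a deletion channel and proved that four notions of capacity coincide. Their proof shows that the concatenation and a blocked version of it are indecomposable, compares mutual informations across blocks and initial states, and obtains information stability from the ergodic theory of asymptotically mean stationary processes. It then passes from independent blocks to a stationary input, and from that input to its Markov approximation. More recently, Morozov and Duman~\cite{md} proved information stability when the synchronization errors are driven by a Markov chain independent of the input, and Con and Ribeiro~\cite{cr} adapted the methods of~\cite{dobrushin,litan,md} to input-correlated errors. As noted in~\cite{cr}, their models are incomparable with that of~\cite{litan}.

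In this work, we prove the theorem of Li and Tan in full with two constructions.
\begin{itemize}
\item \emph{An exactly memoryless channel.} Drop the first few output symbols of an input block. The law of the rest hardly depends on the initial state. We take the pointwise minimum of these laws over the states and assign the missing mass to an erasure. Successive uses of this discrete memoryless channel (DMC) can be simulated exactly from the true output by cutting, trimming and erasing. The receiver does not know where to cut or what to erase, but it can afford to try every possibility.
\item \emph{An exactly Markov input.} We send independent blocks that all begin with the same letter, and periodically replace a block by a run of another letter. The block boundaries can then be read from a bounded past, so a random shift of this process is already stationary, ergodic and Markov.
\end{itemize}
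No information densities, Shannon--McMillan--Breiman theorem, subadditivity lemma or Markov approximation are needed. Beyond elementary properties of entropy, including Fano's inequality, the proof uses only Shannon's coding theorem for a DMC and Kolmogorov's zero--one law.

The tools behind the two constructions are classical. Counting the ways to cut the output is due to Dobrushin~\cite{dobrushin}, and our count resembles the one in~\cite{km}. Splitting off the common part of several laws is Doeblin minorization; see~\cite{makur} for its relation to erasure channels and~\cite{pkcr} for a recent use with FSCs. Rejection sampling is due to von Neumann~\cite{vn}, and thinning a code at random to resolve a list is folklore. Neuhoff and Shields~\cite{ns} approximated indecomposable FSCs by simpler channels, whereas our simulation is exact. The random shift is Feinstein's~\cite{feinstein} and is also used in~\cite{km,litan}. Marking frames by a word that occurs nowhere else goes back at least to Gilbert~\cite{gilbert}. Our contribution is the way these tools are combined to shorten the proof.

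Section~\ref{model} fixes the model, and Section~\ref{main} states the results. Section~\ref{prelim} constructs the DMC and records its properties, whose short proofs are in the appendices. Section~\ref{proof} proves the results.

\section{Problem Setting}\label{model}
The input, output and state alphabets $\cX$, $\cZ$ and $\cS$ are finite, and logarithms are to base~$2$. We write $\cZ^{*n}$ for the set of words over $\cZ$ of length at most $n$, including the empty word. Padding with a blank shows that $|\cZ^{*n}|\le(|\cZ|+1)^n$.

The deletion channel $W_1$ removes each input symbol independently with probability $d\in[0,1]$. The surviving symbols enter an FSC $W_2$. In state $s$ and on input $x$, the FSC emits $z$ and moves to state $t$ with probability $p(z,t|s,x)$. For an input word $y$, let $W_2(\cdot|y,s)$ be the law of its output word and $P(\cdot|y,s)$ the law of its final state, when it starts in state $s$. We assume that $W_2$ is \emph{indecomposable}~\cite{gallager}, which means that
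\begin{equation}\label{indec}
\lim_{K\to\infty}\ \max_{y\in\cX^K}\ \max_{s,s',t\in\cS}\ |P(t|y,s)-P(t|y,s')|=0 .
\end{equation}
The concatenation is called $W$, and $Z(x_1^n)\in\cZ^{*n}$ is its output on input $x_1^n$. The notation $I(\cdot\,;\cdot\,|s)$ indicates that the FSC starts in state $s$. Fix an initial state $s_0$.

\begin{definition}
A rate $R\ge0$ is \emph{achievable} if, for every $N$, there is a code for $W$ with length $N$ and $\lceil 2^{NR}\rceil$ messages, and the average error probabilities of these codes tend to zero. The \emph{operational capacity} $C$ is the supremum of the achievable rates.
\end{definition}

\begin{definition}
The \emph{Shannon capacity} is $\CSh=\lim_{n\to\infty}C_n(s_0)$, where
\[
C_n(s)=\frac1n\max_{p_{X_1^n}}I(X_1^n;Z(X_1^n)|s).
\]
The \emph{information rate} of a stationary input process $X$ is
\[
I(X;Z(X))=\lim_{n\to\infty}\frac1n I(X_1^n;Z(X_1^n)|s_0).
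\]
Its supremum over stationary ergodic processes is the \emph{stationary capacity} $\CSt$. Its supremum over stationary Markov processes of order $m$ is the \emph{Markov capacity} $\CM{m}$, which is nondecreasing in $m$.
\end{definition}

The existence of these limits is part of what we prove. The entropy rate of a stationary process is denoted by $H(X)=\lim_{n}H(X_1^n)/n$.

\section{Main Results}\label{main}
The theorem to be proved is Theorem~3.1 of~\cite{litan}, together with the statements that make it meaningful.

\begin{thm}[Li and Tan]\label{capacity}
The limit defining $\CSh$ and the information rate of every stationary input exist and do not depend on $s_0$. Moreover,
\[
C=\CSh=\CSt=\lim_{m\to\infty}\CM{m}.
\]
\end{thm}

The application to polar codes in~\cite{litan} needs inputs that are irreducible and aperiodic. These are also obtained quickly.

\begin{corollary}\label{positive}
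For every $\eps>0$, there is a stationary Markov input $X$ of finite order, with all transition probabilities positive, such that $I(X;Z(X))>C-\eps$.
\end{corollary}

\begin{remark}
Such an input is regular hidden-Markov in the sense of~\cite{tpfv}. On the binary deletion channel, the polar codes of~\cite[Theorem~1]{tpfv} approach the information rate of any such input, and hence they approach the capacity.
\end{remark}

\section{Preliminaries}\label{prelim}
Fix a block length $n\ge2$ and put $K=\lceil\sqrt n\rceil$. Let $\tau(z)$ be the word $z$ with its first $K$ symbols removed; it is empty if $z$ has at most $K$ symbols. For $x\in\cX^n$, let $T(\cdot|x,s)$ be the law of $\tau(Z(x))$ when the initial state is $s$. Define a DMC $V$ with input alphabet $\cX^n$ and output alphabet $\cZ^{*n}\cup\{\er\}$, where $\er$ is an erasure, by
\begin{equation}\label{defV}
V(u|x)=\min_{s\in\cS}T(u|x,s)\quad(u\in\cZ^{*n}),\qquad
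V(\er|x)=1-\sum_{u\in\cZ^{*n}}V(u|x).
\end{equation}
We write $I_V(\xi)$ for the mutual information across $V$ when the input is the random block $\xi$, and $\Gamma_n=\max_\xi I_V(\xi)$ for the capacity of $V$.

The first lemma says that erasures are rare. It is the only place where indecomposability is used in the proof of Theorem~\ref{capacity}.

\begin{lemma}\label{rare}
Let $\eps_K=1-\min_{y\in\cX^K}\sum_{t}\min_{s}P(t|y,s)$. Then $\eps_K\to0$ as $K\to\infty$, and $V(\er|x)\le\eps_K$ for all $x\in\cX^n$.
\end{lemma}
\begin{proof}
See Appendix~\ref{rareproof}.
\end{proof}

The second lemma says that independent uses of $V$ can be extracted from a single transmission over $W$.

\begin{lemma}\label{simulate}
Send any random input $X_1^N$ through $W$ from any initial state. Let $\xi_1,\dots,\xi_k$ be consecutive length-$n$ blocks of $X_1^N$ at fixed positions. Let $Z_i$ be the part of $Z=Z(X_1^N)$ produced by the surviving symbols of $\xi_i$. Using additional randomness, one can define $U_1,\dots,U_k$ such that
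\begin{itemize}
\item[(i)] given $X_1^N$, the $U_i$ are independent and $U_i$ has law $V(\cdot|\xi_i)$;
\item[(ii)] each $U_i$ equals either $\tau(Z_i)$ or $\er$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{simulateproof}.
\end{proof}

The receiver cannot compute $U_1^k$, but it can list the candidates. Given $z\in\cZ^{*N}$, choose a starting point in $z$, cut off $k$ consecutive pieces with lengths in $\{0,\dots,n\}$, and replace each piece $w$ by either $\tau(w)$ or $\er$. Let $\cL(z)$ be the set of all $k$-tuples obtained in this way. By~(ii) and a count of the choices,
\begin{equation}\label{list}
U_1^k\in\cL(Z),\qquad |\cL(Z)|\le L:=(N+1)2^{k\beta_n},\qquad \beta_n:=\log(2n+2).
\end{equation}
Consequently, little information is lost in passing between $W$ and $V$.

\begin{corollary}\label{compare}
In the setting of Lemma~\ref{simulate}, with initial state $s_0$,
\begin{equation}\label{WtoV}
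I(X_1^N;Z|s_0)\ge I(\xi_1^k;U_1^k)-\log L .
\end{equation}
Also, with $\alpha_n=(K+n\eps_K)\log(|\cZ|+1)$, every random block $\xi\in\cX^n$ and every state $s$ satisfy
\begin{equation}\label{VtoW}
I_V(\xi)\ge I(\xi;Z(\xi)|s)-\alpha_n .
\end{equation}
\end{corollary}
\begin{proof}
See Appendix~\ref{compareproof}.
\end{proof}

\section{Proof of Theorem~\ref{capacity} and Corollary~\ref{positive}}\label{proof}

\subsection{Proof of Theorem~\ref{capacity}}
\begin{proof}
If $|\cX|=1$, every quantity is zero, so assume $|\cX|\ge2$. Put
\[
R_n=\frac{\Gamma_n-\beta_n}{n},\qquad \delta_n=\frac{\alpha_n+\beta_n}{n}.
\]
Lemma~\ref{rare} gives $\delta_n\to0$, and~\eqref{VtoW} gives
\begin{equation}\label{Rn}
R_n\ge C_n(s)-\delta_n\qquad\text{for every state } s .
\end{equation}
We first show that information rates exist, and then bound each capacity from below in terms of $R_n$.

\medskip\noindent
{\bf Proof that information rates exist.}
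Let $X$ be stationary, and apply Lemma~\ref{simulate} to the first $k=\lfloor N/n\rfloor$ blocks of $X_1^N$. The pairs $(\xi_i,U_i)$ are identically distributed, so
\[
I(\xi_1^k;U_1^k)\ge H(\xi_1^k)-\sum_{i=1}^kH(\xi_i|U_i)=H(X_1^{kn})-kH(X_1^n)+kI_V(X_1^n).
\]
Combine this with~\eqref{WtoV} and~\eqref{VtoW}, and let $N\to\infty$. For all states $s_0$ and $s$, we obtain
\begin{equation}\label{rate}
\liminf_{N\to\infty}\frac{I(X_1^N;Z(X_1^N)|s_0)}{N}\ge\frac{I(X_1^n;Z(X_1^n)|s)}{n}+H(X)-\frac{H(X_1^n)}{n}-\delta_n .
\end{equation}
Letting $n\to\infty$ shows that the lower limit for $s_0$ is at least the upper limit for $s$. Hence the limit exists and is the same for all initial states.

\medskip\noindent
{\bf Proof of $C\ge R_n$.}
We may assume $R_n>0$. Take $0<R<R_n$ and choose $\rho$ with $nR+\beta_n<\rho<\Gamma_n$. Let $k=\lfloor N/n\rfloor$. Shannon's theorem says that every rate below the capacity of a DMC is achievable~\cite[Theorem~7.7.1]{cover}. Thus there is a code for $k$ uses of $V$ with $M_0=\lceil2^{k\rho}\rceil$ messages, encoder $f$, decoder $g$, and average error probability $\eta_k\to0$.

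Let $M=\lceil2^{NR}\rceil$, and draw $A_1,\dots,A_M$ independently and uniformly from $\{1,\dots,M_0\}$. To send message $i$ over $W$, transmit $f(A_i)$, padded to length $N$ with a fixed letter. The receiver applies $g$ to every entry of $\cL(Z)$. It outputs the unique index $j$ with $A_j\in g(\cL(Z))$, and declares an error if there is no such unique index.

By Lemma~\ref{simulate}(i), we have $g(U_1^k)=A_i$ with probability $1-\eta_k$. In that case $A_i\in g(\cL(Z))$ by~\eqref{list}. For $j\ne i$, the variable $A_j$ is independent of $Z$, so it lies in $g(\cL(Z))$ with probability at most $L/M_0$. The error probability, averaged over the draw, is therefore at most
\[
\eta_k+\frac{(M-1)L}{M_0}\le\eta_k+(N+1)\,2^{NR-k(\rho-\beta_n)} .
\]
This tends to zero because $\rho-\beta_n>nR$. For each $N$ some draw does at least as well as the average, so $R$ is achievable.

\medskip\noindent
{\bf Proof of $\min\{\CSt,\CM{n^2+n}\}\ge R_n-\frac2n\log|\cX|$.}
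Start with an input block that attains $\Gamma_n$. By the chain rule, conditioning on its first letter lowers the mutual information by at most $\log|\cX|$ on average. Hence there are a letter $a$ and a random block $\xi$ that always begins with $a$, such that
\begin{equation}\label{first}
I_V(\xi)\ge\Gamma_n-\log|\cX| .
\end{equation}
Pick a letter $b\ne a$. A \emph{frame} is a word of length $n^2$ that consists of the \emph{marker block} $b^n=b\cdots b$ followed by $n-1$ independent copies of $\xi$. Let $\hat X$ be an infinite concatenation of independent frames. Let $\Theta$ be uniform on $\{0,\dots,n^2-1\}$ and independent of $\hat X$, and set $X_t=\hat X_{t+\Theta}$ for $t\ge1$.

The process $X$ is stationary, because a shift by $n^2$ preserves the law of $\hat X$. It is ergodic, because a shift-invariant set contains $X$ exactly when it contains $\hat X$. The latter is a tail event of the independent frames, and so has probability $0$ or $1$.

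Next, $X$ is Markov of order $m=n^2+n$. To see this, note that the word $b^na$ occurs at the start of every frame and nowhere else. Indeed, any $n$ consecutive $b$'s cover the first position of a block. That block must be a marker, and the first $a$ after that position comes exactly $n$ places later. It follows that, for $t\ge m$, the window $X_{t-m+1}^t$ contains $b^na$ and determines $\Theta$. Given $\Theta$, the blocks are independent, so $X_{t+1}$ depends on $X_1^t$ only through the earlier symbols of its own block. These also lie in the window. Thus the law of $X_{t+1}$ given $X_1^t$ is a function of the window.

It remains to bound the information rate. Given $\Theta$, the word $X_1^N$ contains $k=\lfloor N/n\rfloor-1$ consecutive complete blocks. They are independent, and at most $k/n+1$ of them are markers. Since $\Theta\to X_1^N\to Z$ is a Markov chain, applying~\eqref{WtoV} for each value of $\Theta$ yields
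\[
I(X_1^N;Z|s_0)\ge I(X_1^N;Z|\Theta,s_0)\ge\Big(k-\frac kn-1\Big)I_V(\xi)-\log L .
\]
Divide by $N$ and let $N\to\infty$. Using $I_V(\xi)\le n\log|\cX|$ and then~\eqref{first}, we get
\[
I(X;Z(X))\ge\frac{I_V(\xi)-\log|\cX|-\beta_n}{n}\ge R_n-\frac{2\log|\cX|}{n}.
\]

\medskip\noindent
{\bf Proof of the equalities.}
Let $D$ be any one of $C$, $\CSt$ and $\lim_m\CM{m}$, for the initial state $s_0$. The two lower bounds above and~\eqref{Rn} give the first inequality in
\[
\limsup_{n\to\infty}C_n(s)\le D\le\liminf_{n\to\infty}C_n(s_0)\qquad(s\in\cS).
\]
The second inequality is immediate from the definitions for $\CSt$ and the Markov capacities. For $C$, it follows from Fano's inequality: a code of length $n$, rate $R$ and error probability $\eta$ satisfies $(1-\eta)nR\le1+nC_n(s_0)$. Since $s$ and $s_0$ are arbitrary, $C_n(s)$ converges, its limit does not depend on $s$, and this limit equals $D$.
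\end{proof}

\begin{remark}
The same argument gives a rate of convergence, which is not needed above. Appendix~\ref{speedproof} shows that $C-\CM{m}=O(\log m/\sqrt m)$, with a constant that depends only on $W_2$.
\end{remark}

\subsection{Proof of Corollary~\ref{positive}}
\begin{proof}
As in~\cite{litan}, we perturb a good Markov input. Let $X$ be stationary and Markov of order $m$, with $I(X;Z(X))>C-\eps$. Mix the law of $X_1^{m+1}$ with the uniform law on $\cX^{m+1}$, giving the latter weight $\gamma>0$. Under the mixture, the first $m$ and the last $m$ coordinates have the same law. The mixture therefore defines a stationary Markov process $X^{\gamma}$ of order $m$ with positive transition probabilities.

As $\gamma\to0$, the initial law converges to that of $X$, and so do the transition probabilities from every $m$-word to which $X$ gives positive probability. Hence all finite-dimensional laws converge. The entropy rate converges too, since it is the conditional entropy of one symbol given the previous $m$. For fixed $n$, the right side of~\eqref{rate} for $X^\gamma$ thus tends to its value for $X$. Letting $n\to\infty$ afterwards gives $\liminf_{\gamma\to0}I(X^\gamma;Z(X^\gamma))\ge I(X;Z(X))$, so any small enough $\gamma$ works.
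\end{proof}

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{rare}}\label{rareproof}
If the maximum in~\eqref{indec} equals $\theta$, then $\sum_t\min_sP(t|y,s)\ge\sum_t(P(t|y,s_0)-\theta)=1-|\cS|\theta$ for every $y\in\cX^K$. Hence $\eps_K\to0$.

Let $T_2(\cdot|y,s)$ be the law of the output of $W_2$ after applying $\tau$, for input word $y$ and initial state $s$. We claim that
\begin{equation}\label{overlap}
\sum_u\min_sT_2(u|y,s)\ge1-\eps_K .
\end{equation}
If $y$ has at most $K$ symbols, the trimmed output is always empty and the sum is $1$. Otherwise, write $y=y'y''$ with $y'\in\cX^K$. Then
\[
T_2(u|y,s)=\sum_tP(t|y',s)W_2(u|y'',t)\ge\sum_t\Big(\min_{s'}P(t|y',s')\Big)W_2(u|y'',t).
\]
The right side does not involve $s$, and its sum over $u$ is at least $1-\eps_K$. This proves~\eqref{overlap}.

Finally, $T(u|x,s)=\sum_yW_1(y|x)T_2(u|y,s)$, so $V(u|x)\ge\sum_yW_1(y|x)\min_sT_2(u|y,s)$. Summing over $u\in\cZ^{*n}$ gives $V(\er|x)\le\eps_K$.\qed

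\section{Proof of Lemma~\ref{simulate}}\label{simulateproof}
Condition on the input $X_1^N$. Let $\sigma_i$ be the state of the FSC once it has processed all surviving symbols that precede $\xi_i$. Using a fresh coin for each $i$, set
\[
U_i=\tau(Z_i)\quad\text{with probability}\quad\frac{V(\tau(Z_i)|\xi_i)}{T(\tau(Z_i)|\xi_i,\sigma_i)},
\]
and set $U_i=\er$ otherwise. The denominator is almost surely positive, and the ratio is at most $1$ by~\eqref{defV}. Property~(ii) holds by construction.

Now condition also on all deletions, states, outputs and coins that precede block $i$. These determine $\sigma_i$ and $U_1^{i-1}$, and under this conditioning $\tau(Z_i)$ has law $T(\cdot|\xi_i,\sigma_i)$. Each word $u$ is thus produced with probability $T(u|\xi_i,\sigma_i)$ and then kept with probability $V(u|\xi_i)/T(u|\xi_i,\sigma_i)$. So $U_i=u$ with probability $V(u|\xi_i)$, and the remaining mass $V(\er|\xi_i)$ goes to $\er$. This conditional law does not depend on $\sigma_i$ or $U_1^{i-1}$, which proves~(i).\qed

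\section{Proof of Corollary~\ref{compare}}\label{compareproof}
We use $I(A;B)\le I(A;B')+H(B|B')$ twice. By~\eqref{list}, we have $H(U_1^k|Z)\le\log L$, and therefore
\[
I(\xi_1^k;U_1^k)\le I(\xi_1^k;Z|s_0)+\log L\le I(X_1^N;Z|s_0)+\log L .
\]
This is~\eqref{WtoV}. Next, if $U_i\ne\er$, then $Z_i$ is a word of length at most $K$ followed by $U_i$. By Lemma~\ref{rare}, the event $U_i=\er$ has probability at most $\eps_K$. Hence
\begin{equation}\label{back}
H(Z_i|U_i)\le\log|\cZ^{*K}|+\eps_K\log|\cZ^{*n}|\le\alpha_n .
\end{equation}
With $N=n$, $k=1$ and initial state $s$, this gives $I(\xi;Z(\xi)|s)\le I_V(\xi)+\alpha_n$, which is~\eqref{VtoW}.\qed

\section{Proof of the Rate of Convergence}\label{speedproof}
Take $N=kn$ in Lemma~\ref{simulate}, so that $Z=Z_1\cdots Z_k$. By~\eqref{back} and the memorylessness of $V$, every input satisfies
\[
I(X_1^N;Z|s_0)\le I(\xi_1^k;U_1^k)+k\alpha_n\le k(\Gamma_n+\alpha_n).
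\]
Letting $k\to\infty$ gives $C\le R_n+\delta_n$, and hence
\[
0\le C-\CM{n^2+n}\le\delta_n+\tfrac2n\log|\cX| .
\]
This bound holds for any choice of $K\ge1$.

We claim that $\eps_{K+K'}\le\eps_K\eps_{K'}$. Write the state transition matrix of a word of length $K$ as $E+F$, where every row of $E$ consists of the column minima. Then $F$ is nonnegative and has a constant row sum, which is at most $\eps_K$. Write the matrix of a word of length $K'$ as $E'+F'$ in the same way. Their product is the sum of $E(E'+F')+FE'$, which has identical rows, and $FF'$, which is nonnegative with row sums at most $\eps_K\eps_{K'}$. The claim follows.

Choose $K_0$ with $\eps_{K_0}\le1/2$, and take $K=K_0\lceil\log n\rceil$. Then $\eps_K\le1/n$, so $\delta_n=O(\log n/n)$. Given $m$, use the largest $n$ with $n^2+n\le m$.\qed

\end{document}
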